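# An explicit Lipschitz metric for variational wave equations, without genericity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conservative flow of the general one-dimensional variational wave equation is known to be Lipschitz for a geodesic Finsler distance, provided the wave speeds satisfy a genericity condition. We remove that condition. We also show that the flow is Lipschitz, jointly in the data and in time, for an explicit distance of Skorokhod type. This distance is complete, allows concentrated energy, and metrizes weak convergence. As a consequence, on energy-bounded sets the solution map is Lipschitz from $H^1\times L^2$ to $L^2$, and locally Hölder to $L^\infty$ with the optimal exponent $1/2$.

## 1. Introduction and results

Consider
$$(\alpha^2u_t+\beta u_x)_t+(\beta u_t-\gamma^2u_x)_x=\alpha\alpha_uu_t^2+\beta_uu_tu_x-\gamma\gamma_uu_x^2,\tag{1}$$
with coefficients depending on $(x,u)$. We assume only
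$$\alpha,\beta,\gamma\in W^{2,\infty}(\mathbb R^2),\qquad \inf\alpha>0,\quad\inf\gamma>0.\tag{A}$$
The wave speeds $\lambda_1<0<\lambda_2$ are $(\beta\mp\sqrt{\beta^2+\alpha^2\gamma^2})/\alpha^2$. The model case is $u_{tt}=c(u)(c(u)u_x)_x$.

### Known results

Conservative solutions were constructed by Bressan and Zheng [BZ] in the model case and by Hu [Hu] for (1). Uniqueness for (1) is proved in [CCDS]. Holden and Raynaud [HR] built a semigroup for the model case that allows singular energy measures. They left its stability open.

The best stability results I know are those of Bressan and Chen [BC] for the model case and of Cai, Chen and Shen [CCS, Theorem 1.1] for (1). The latter assumes smooth coefficients and
$$\partial_u\lambda_i=0\ \Longrightarrow\ (\partial_{uu}\lambda_i,\partial_{ux}\lambda_i)\ne(0,0).\tag{G}$$
Its conclusion is that the flow is Lipschitz on $[0,T]$, with a constant depending on $T$ and the energy. The distance is an infimum of Finsler lengths over paths of solutions having only generic singularities, and such paths are obtained from Thom's transversality theorem. The estimates in [CCS, §4] also use the bounds on second derivatives contained in (A).

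This method has since been applied to a liquid crystal system [CCS2] and to the Euler equations [CHS]. Explicit Lipschitz metrics are known for the Hunter–Saxton and Camassa–Holm equations [CGH], which have a single family of characteristics.

### The distance

Put
$$\Delta=\lambda_2-\lambda_1,\quad \kappa=\alpha^2\Delta,\quad m_i=\frac{\partial_u\lambda_i}{\lambda_i},\quad k_1=\frac{\lambda_2m_1}{\Delta},\quad k_2=-\frac{\lambda_1m_2}{\Delta}.$$
For a pair $(u,v)$, where $v$ stands for $u_t$, put
$$r_1=\frac{v+\lambda_2u_x}{\Delta},\qquad r_2=-\frac{v+\lambda_1u_x}{\Delta},\qquad e_i=\kappa|\lambda_i|r_i^2 .$$
Then $u_x=r_1+r_2$, $v=-\lambda_1r_1-\lambda_2r_2$, and $e_1+e_2=\alpha^2v^2+\gamma^2u_x^2$.

A *state* is $U=(u,v,\mu_1,\mu_2)$, where $u\in C_0(\mathbb R)$, $u_x,v\in L^2$, and the $\mu_i$ are finite measures with $\mu_i\ge e_i\,dx$. Let $\mathcal D$ be the set of states. We embed $H^1\times L^2$ in $\mathcal D$ by taking $\mu_i=e_i\,dx$. Write $\mu=\mu_1+\mu_2$ and $J(x)=\mu((-\infty,x])$. The *energy* of $U$ is $\mu(\mathbb R)$.

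For a function or measure $\nu$, let $P\nu(x)=\int_{(-\infty,x]}e^{z-x}\,d\nu(z)$. Define
$$g_i(x)=\exp\Big(-\int_{Pu(x)}^{u(x)}k_i(x,z)\,dz\Big),\qquad 
\Phi_i=\Big(Pr_i,\ P\big(g_i(\mu_i-k_{3-i}Jr_i\,dx)\big)\Big).\tag{2}$$
Each $\Phi_i:\mathbb R\to\mathbb R^2$ is bounded and locally of bounded variation. Its *completed graph* is the curve in $\mathbb R^3$ obtained by filling the jumps with segments. Skorokhod's $M_1$ distance [Sk] is
$$M(\Phi,\hat\Phi)=\inf\ \sup_s|\zeta(s)-\hat\zeta(s)|,$$
where $\zeta,\hat\zeta$ range over continuous nondecreasing parametrizations of the two completed graphs. With $\|f\|_{\rm ul}=\sup_a\int_a^{a+1}|f|$, our distance is
$$d(U,\hat U)=\|u-\hat u\|_{\rm ul}+\|J-\hat J\|_{\rm ul}+M(\Phi_1,\hat\Phi_1)+M(\Phi_2,\hat\Phi_2).\tag{3}$$
It is computed from the two states alone, without paths and without solving the equation.

### New results

Throughout, energies are at most $E$. Constants $C$ depend only on $E$ and the bounds in (A), and $C_T$ may also depend on $T$. Condition (G) is never assumed.

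**Theorem 1.**

(a) There is an energy-preserving group $(S_t)_{t\in\mathbb R}$ on $\mathcal D$ such that
$$d(S_tU,S_s\hat U)\le Ce^{C|t|}\,d(U,\hat U)+C|t-s|.$$
For data in $H^1\times L^2$ it gives a weak solution of (1). For smooth coefficients this is the conservative solution of [Hu, CCDS].

(b) $(\mathcal D,d)$ is a complete metric space in which $H^1\times L^2$ is dense. Moreover, $d(U_n,U)\to0$ if and only if
$$u_n\to u\text{ uniformly},\qquad v_n\rightharpoonup v\text{ in }L^2,\qquad \mu_{i,n}\to\mu_i\text{ narrowly}.\tag{4}$$

**Theorem 2.**

(a) For initial states $U,\hat U$, put
$$\rho=\|u-\hat u\|_\infty+\sup_{|I|\le1}\Big|\int_I(v-\hat v)\Big|+\sum_i\sup_x\big|(\mu_i-\hat\mu_i)((-\infty,x])\big|,$$
where $I$ denotes an interval. Then, on every unit interval $I$,
$$\|u(t)-\hat u(t)\|_{L^2(I)}+\|J(t)-\hat J(t)\|_{L^1(I)}\le Ce^{C|t|}\rho .$$

(b) Let two initial data be at distance $\eta$ in $H^1\times L^2$. For $|t|\le T$,
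$$\|u(t)-\hat u(t)\|_{L^2(\mathbb R)}\le C_T\,\eta,\qquad \|u(t)-\hat u(t)\|_\infty\le C_T\,\eta^{1/2}.$$

(c) The exponent $1/2$ cannot be increased, even locally, if the coefficients are smooth and independent of $x$ and $\lambda_1$ is not constant.

We also remove (G) for the Finsler norm used in [CCS].

**Theorem 3.** Let the coefficients be smooth and satisfy (A). Take any smooth one-parameter family of solutions of the semilinear system of [CCS, §5.1], representing conservative solutions of energy at most $E$. Let $\|\dot Z\|_t$ be the Finsler norm [CCS, §6.1] of its tangent vector at time $t$. Then
$$\|\dot Z\|_t\le Ce^{C|t|}\|\dot Z\|_0,$$
whatever the singularities of the solutions. Here $C$ also depends on the fixed weights in the norm.

Thus the geodesic distance defined by all piecewise smooth paths of energy at most $E$ satisfies the Lipschitz estimate of [CCS, Theorem 1.1] without (G).

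Theorem 1 rests on two facts. In characteristic coordinates, solutions depend on their data in a Lipschitz way in the *uniform* norm, with no control on differences of derivatives (Lemma 4). And the combinations in (2) change by only $O(\varepsilon)$ when a time slice is moved by $\varepsilon$ (Lemma 5). These combinations take the place of the relative shift terms of [BC].

## 2. Characteristic coordinates

We use the coordinates of [BZ], in the second-order form that [HR] introduced for the model case. For a smooth solution, let $X$ be constant along $\lambda_1$-characteristics and $Y$ along $\lambda_2$-characteristics. Then $Z=(t,x,u,J)$ satisfies
$$Z_X=t_X(1,\lambda_2,\Delta r_1,\Delta e_1),\qquad Z_Y=t_Y(1,\lambda_1,-\Delta r_2,-\Delta e_2),$$
and (1) leads to
$$\begin{aligned}
\Delta t_{XY}&=(\lambda_1)_Xt_Y-(\lambda_2)_Yt_X,\\
\Delta x_{XY}&=\lambda_2(\lambda_1)_Xt_Y-\lambda_1(\lambda_2)_Yt_X,\\
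2\kappa u_{XY}&=-\kappa_uu_Xu_Y-\kappa_x(x_Yu_X+x_Xu_Y)-m_1J_Xt_Y+m_2J_Yt_X,\\
J_{XY}&=k_1J_Xu_Y+k_2J_Yu_X+\Delta^{-1}\lambda_1\lambda_2\kappa_xu_Xu_Y .
\end{aligned}\tag{5}$$
Here $(\lambda_i)_X=\partial_x\lambda_i\,x_X+\partial_u\lambda_i\,u_X$, and similarly in $Y$. We take (5) as our starting point and recover (1) at the end of this section.

The system has the form $Z_{XY}=Q(x,u)(Z_X,Z_Y)$, where the bilinear map $Q$ is bounded and Lipschitz in $(x,u)$. A locally Lipschitz solution has $Z_{XY}\in L^\infty_{\rm loc}$. So for a.e. $X$, the derivative $Z_X(X,Y)$ exists for all $Y$ and is locally Lipschitz in $Y$. The symmetric statement holds for $Z_Y$. This gives meaning to all traces below.

Define
$$D_1=-\frac{\Delta}{\lambda_1}t_XJ_X-\kappa u_X^2,\qquad D_2=-\frac{\Delta}{\lambda_2}t_YJ_Y-\kappa u_Y^2 .$$

**Lemma 1.** Solutions of (5) satisfy $(x_X-\lambda_2t_X)_Y=(x_Y-\lambda_1t_Y)_X=0$. If $x_X=\lambda_2t_X$ and $x_Y=\lambda_1t_Y$, then $(D_1)_Y=(D_2)_X=0$.

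*Proof.* The first claim follows from the first two equations. For $w=-\Delta t_X/\lambda_1$, the first equation gives $w_Y=-m_1u_Xt_Y-k_1wu_Y$. The last two equations then give
$$(wJ_X)_Y=u_X\big(-m_1J_Xt_Y+m_2J_Yt_X-\lambda_2\kappa_xt_Xu_Y\big)=(\kappa u_X^2)_Y .$$
The claim for $D_2$ is symmetric. ∎

A *sheet* is a locally Lipschitz solution of (5) on $\mathbb R^2$ with these properties:

- (S1) $x_X=\lambda_2t_X\ge0$, $x_Y=\lambda_1t_Y\ge0$, and $J_X,J_Y,D_1,D_2\ge0$.
- (S2) $x$ maps every horizontal and every vertical line onto $\mathbb R$.
- (S3) $\inf J=0$, the energy $\sup J$ is finite, and $u\to0$ as $|x|\to\infty$ on some level set of $t$.

By (S1),
$$u_X^2\le Ct_XJ_X,\quad u_Y^2\le C|t_Y|J_Y,\quad |Z_X|\le C(x+J)_X,\quad |Z_Y|\le C(x+J)_Y.\tag{6}$$
Hence
$$|u_Xu_Y|+|u_{XY}|\le C\Theta,\qquad\text{where }\ \Theta=|Z_X||t_Y|+|Z_Y||t_X|.\tag{7}$$

A *relabeling* replaces $Z$ by $Z(\phi(X),\psi(Y))$, where $\phi,\psi$ are nondecreasing Lipschitz surjections of $\mathbb R$. Relabelings preserve sheets, by bilinearity and change of variables. So does adding a constant to $t$.

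### The state at time $\tau$

A *slice* at time $\tau$ is a pair $(\phi,\psi)$ as above with $t(\phi(s),\psi(s))=\tau$. To obtain one, take
$$\phi(s)=\min\{X:t(X,s-X)=\tau\},\qquad \psi(s)=s-\phi(s).$$
Both functions are nondecreasing because $t_X\ge0\ge t_Y$, and both are onto by (S2). Relabeling by a slice turns it into the diagonal.

For each $X$, the set $\{Y:t(X,Y)=\tau\}$ is a compact interval on which $x$ and $u$ are constant. Call this value of $x$ the point $y_1(X)$. Almost everywhere on $\{t=\tau\}$ we have $t_X=t_Y=0$, hence $u_X=u_Y=0$ and $Z_{XY}=0$. So for a.e. $X$, the derivative $Z_X$ has a single value $Z_X^\tau(X)$ on that interval. Define $y_2(Y)$ and $Z_Y^\tau(Y)$ symmetrically. Differentiation along a slice gives $y_1'=\Delta t_X^\tau$ and $y_2'=-\Delta t_Y^\tau$.

On $\{t=\tau\}$, $u$ is a function $u^\tau(x)$. Define the rest of the state by push-forward:
$$r_1\,dx=(y_1)_\#(u_X^\tau dX),\qquad \mu_1=(y_1)_\#(J_X^\tau dX),$$
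and likewise for $r_2,\mu_2$. The condition $D_1\ge0$ reads $\kappa|\lambda_1|(u_X^\tau)^2\le y_1'J_X^\tau$. It shows that the first push-forward is absolutely continuous and that $\mu_1\ge e_1dx$.

Along a slice we have $u^\tau_x=r_1+r_2$ and $J^\tau(x-)\le J\le J^\tau(x)$. The resulting state has energy $\sup J$ and is unchanged by relabeling. The decay of $u^\tau$ for every $\tau$ follows from (10) below.

Integrating (S1) along vertical and horizontal segments gives
$$x(X,Y)-y_1(X)=\bar\lambda_1\,(t(X,Y)-\tau),\qquad x(X,Y)-y_2(Y)=\bar\lambda_2\,(t(X,Y)-\tau),\tag{8}$$
where $\bar\lambda_i$ is an average of $\lambda_i$. In particular, $|t-\tau|$ is comparable to $|y_1(X)-y_2(Y)|$.

**Lemma 2.** Let $Z$ be a sheet.

(a) On a rectangle $R$ where $x$ oscillates by at most $L$,
$$\int\sup_Y|Z_X|\,dX+\int\sup_X|Z_Y|\,dY\le C_L,\qquad \iint_{R\cap\{|t-\tau|\le\delta\}}\Theta\le C_L\delta.\tag{9}$$

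(b) If $|t(p)-\tau|+|x(p)-z|\le\delta$ and $I=[z-C\delta,z+C\delta]$, then
$$|u(p)-u^\tau(z)|^2\le C\delta\,\mu^\tau(I),\qquad |J(p)-J^\tau(z)|\le\mu^\tau(I).\tag{10}$$

(c) We have $\|u^t-u^\tau\|_{L^2}\le C|t-\tau|$. The function $\bar u(t,x)=Pu^t(x)$ is $C$-Lipschitz, and $|u-\bar u|\le C$.

*Proof.* (a) By (6), the variation of $Z$ on any horizontal or vertical segment of $R$ is at most $C(L+E)$. Gronwall's inequality gives $|Z_X(X,Y)|\le C_L|Z_X(X,Y')|$ on $R$, and similarly for $Z_Y$. This proves the first bound. The second follows because, within the strip, $\int|t_Y|\,dY\le2\delta$ on vertical lines and $\int t_X\,dX\le2\delta$ on horizontal lines.

(b) Make the diagonal a slice at time $\tau$, and let $p=(X,Y)$. By (8), the values of $x$ at $(X,X)$ and $(Y,Y)$ lie in $I$. By monotonicity, $J(p)$ lies between the values of $J$ at these two points. This gives the second bound. For the first, integrate $du$ from $p$ to $(X,X)$ and then along the diagonal, using (6) and Cauchy–Schwarz.

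(c) Use (10), the bound $\int\mu^\tau([z-C\delta,z+C\delta])\,dz\le C\delta$, and the identity $\bar u_x=u-\bar u=Pu_x$. ∎

**Lemma 3.** Every $U\in\mathcal D$ is the state at time $0$ of a sheet.

*Proof.* Let $\sigma=dx+\mu$. Define $y(s)$ by $y+J(y-)\le s\le y+J(y)$, so that $y_\#ds=\sigma$. On the diagonal prescribe
$$Z(s,s)=\big(0,\,y,\,u(y),\,s-y\big),\qquad
Z_X(s,s)=f(s):=\Big(\frac1\Delta\frac{dx}{d\sigma},\frac{\lambda_2}\Delta\frac{dx}{d\sigma},r_1\frac{dx}{d\sigma},\frac{d\mu_1}{d\sigma}\Big)(y(s)).$$
Then $Z_Y=\frac d{ds}Z(s,s)-f$ has the same form, with $(-1/\Delta,-\lambda_1/\Delta,r_2,\mu_2)$ in place of $(1/\Delta,\lambda_2/\Delta,r_1,\mu_1)$. These derivatives are bounded and satisfy (S1).

With $W=Z_{XY}$,
$$Z(X,Y)=Z(Y,Y)+\int_Y^Xf(s)\,ds-\int_Y^X\!\!\int_Y^\xi W(\xi,\eta)\,d\eta\,d\xi .\tag{11}$$
The map $W\mapsto Q(Z_X,Z_Y)$ is a contraction on a ball of $L^\infty(\{|X-Y|\le b\})$, with $b>0$ depending only on the bounds for the prescribed derivatives. So the solution extends to wider strips as long as $Z_X,Z_Y$ remain bounded.

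By Lemma 1, the equalities in (S1) and the inequalities $D_i\ge0$ persist. For a.e. $X$, the vector $Z_X(X,\cdot)$ solves a linear ODE, so it vanishes identically or never. Since $D_1\ge0$, we have $t_XJ_X\ge0$, and $t_X+J_X=0$ forces $Z_X=0$. Hence the signs in (S1) persist as well.

Thus $x+J$ is nondecreasing in each variable, and it equals $s$ at $(s,s)$. By (6) and Gronwall's inequality, $|Z_X|+|Z_Y|\le Ce^{C|X-Y|}$. The solution is therefore global. Property (S2) follows from (8) with $y_1=y_2=y$. Property (S3) follows from the data and monotonicity. ∎

### Sheets solve the equation

By the definition of the states and Fubini's theorem, the map $(t,x)$ pushes the densities
$$u_X|t_Y|,\quad u_Yt_X,\quad u_Xu_Y,\quad J_X|t_Y|,\quad J_Yt_X$$
forward to $r_1$, $r_2$, $\Delta r_1r_2$, $\mu_1^t\,dt$ and $\mu_2^t\,dt$, respectively.

Testing $(u_X)_Y=(u_Y)_X$ against a function of $(t,x)$ gives $(u_t-v)_x=0$. Both $u_t$ and $v$ lie in $L^\infty_tL^2_x$, so $u_t=v$. The third equation of (5) can be written as
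$$(\kappa u_X)_Y+(\kappa u_Y)_X=\kappa_uu_Xu_Y-m_1J_Xt_Y+m_2J_Yt_X .$$
Testing it in the same way gives
$$\big(\kappa(r_1-r_2)\big)_t+\big(\kappa(\lambda_1r_1-\lambda_2r_2)\big)_x=-\Delta\kappa_ur_1r_2-m_1\mu_1-m_2\mu_2 .$$
After division by $2$, this is (1) with the additional source $-\frac12\sum_i m_i(\mu_i-e_i\,dx)$.

For data in $H^1\times L^2$ we have $D_1=D_2=0$. The measure $\mu_1-e_1dx$ then comes only from the set $\{t_X=0\}$. On that set $u_X=0$, so $u_{XY}=0$ a.e., and (5) gives $m_1J_Xt_Y=0$. The second family is symmetric. So the additional source vanishes and $u$ solves (1).

When $D_1=D_2=0$, substitute
$$\Delta t_X=ph,\qquad \alpha\Delta u_X=p\ell,\qquad \Delta J_X=|\lambda_1|p(1-h),\qquad \ell^2=h(1-h),\tag{12}$$
and likewise in $Y$ with the orientation reversed. Then (5) becomes the semilinear system from which the conservative solution is constructed in [Hu]; see [CCS, §5.1]. So for smooth coefficients our solution is that one.

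## 3. Three estimates

**Lemma 4 (stability in the uniform norm).** Let $Z,\hat Z$ be Lipschitz solutions of (5) on a square $I^2$. Suppose
$$|Z_X|+|\hat Z_X|\le a(X),\qquad |Z_Y|+|\hat Z_Y|\le a(Y),\qquad \int_Ia\le K.$$
Put $V=Z-\hat Z$ and
$$\delta=\sup_{s\in I}|V(s,s)|+\sup_{X,Y\in I}\Big|\int_Y^XV_X(s,s)\,ds\Big|.$$
Then $C_K^{-1}\delta\le\sup_{I^2}|V|\le C_K\delta$.

*Proof.* Write $Q=Q(x,u)$ and $\hat Q=Q(\hat x,\hat u)$. Then
$$V_{XY}=Q(V_X,Z_Y)+Q(\hat Z_X,V_Y)+(Q-\hat Q)(\hat Z_X,\hat Z_Y)=A_X+B_Y+N,$$
where $A=Q(V,Z_Y)$, $B=Q(\hat Z_X,V)$, and
$$N=(Q-\hat Q)(\hat Z_X,\hat Z_Y)-Q_X(V,Z_Y)-Q(V,Z_{XY})-Q_Y(\hat Z_X,V)-Q(\hat Z_{XY},V).$$
Only mixed second derivatives occur in $N$, so (5) gives
$$|A|\le Ca(Y)|V|,\qquad |B|\le Ca(X)|V|,\qquad |N|\le Ca(X)a(Y)|V|.$$
Apply (11) to $V$, integrating $A_X$ first in $\xi$ and $B_Y$ first in $\eta$. For $Y\le X$ we obtain
$$\begin{aligned}\Big|V(X,Y)-V(Y,Y)-\int_Y^XV_X(s,s)\,ds\Big|\le{}& C\int_Y^Xa(s)\big(|V(s,s)|+|V(X,s)|+|V(s,Y)|\big)ds\\&+C\iint_{Y\le\eta\le\xi\le X}a(\xi)a(\eta)|V(\xi,\eta)|\,d\xi\,d\eta.\end{aligned}$$
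The case $X\le Y$ is analogous. The lower bound follows at once.

For the upper bound, let $H=\max_{I^2}|V|\exp(-\Lambda|\int_Y^Xa|)$. The inequality gives $H\le C_K\delta+C(\Lambda^{-1}+\Lambda^{-2})H$. Take $\Lambda$ large. ∎

The case $\delta=0$ gives local uniqueness for (5). With (8), it also gives finite propagation speed, since (5) is unchanged when a constant is added to $J$.

On a sheet, set $g_i=\exp\big(-\int_{\bar u(t,x)}^uk_i(x,z)\,dz\big)$ and
$$\omega_1=\big(u_X,\ g_1(J_X-k_2Ju_X)\big),\qquad \omega_2=\big(u_Y,\ g_2(J_Y-k_1Ju_Y)\big).$$
Since $|u-\bar u|\le C$, both $g_i$ and $1/g_i$ are bounded Lipschitz functions of $(x,\bar u,u)$.

**Lemma 5 (almost invariants).** $|\partial_Y\omega_1|+|\partial_X\omega_2|\le C\Theta$.

*Proof.* The first components are covered by (7). By Lemma 2(c), $(g_1)_Y=-g_1k_1u_Y+O(|t_Y|)$. Also $|(k_2)_Y|\le C(|t_Y|+|u_Y|)$. Using (7), we get
$$\partial_Y\big(g_1(J_X-k_2Ju_X)\big)=g_1\big(J_{XY}-k_1J_Xu_Y-k_2J_Yu_X\big)+O(\Theta).$$
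By the last equation of (5), the bracket is $O(|u_Xu_Y|)=O(\Theta)$. The estimate for $\omega_2$ is symmetric. ∎

In particular, $\omega_1,\omega_2$ have well-defined traces $\omega_1^0(X),\omega_2^0(Y)$ on $\{t=0\}$. Define
$$\zeta_i=(y_i,\varphi_i),\qquad \varphi_i(s)=\int_{-\infty}^se^{y_i(s')-y_i(s)}\omega_i^0(s')\,ds',\qquad\text{so that}\quad \varphi_i'+y_i'\varphi_i=\omega_i^0 .\tag{13}$$
The push-forward of $\omega_i^0\,ds$ by $y_i$ is the measure to which $P$ is applied in (2). On an interval where $y_i$ is constant, the first component of $\omega_i^0$ vanishes and the second is nonnegative. Hence **$\zeta_i$ parametrizes the completed graph of $\Phi_i$.** A relabeling replaces $\zeta_1,\zeta_2$ by $\zeta_1\circ\phi,\zeta_2\circ\psi$.

For any fixed parametrizations $\zeta,\hat\zeta$ of two completed graphs,
$$M(\Phi,\hat\Phi)=\inf_h\|\zeta-\hat\zeta\circ h\|_\infty=\inf_{\phi,\hat\phi}\|\zeta\circ\phi-\hat\zeta\circ\hat\phi\|_\infty .\tag{14}$$
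Here $h$ ranges over increasing homeomorphisms, and $\phi,\hat\phi$ over nondecreasing Lipschitz surjections. Indeed, every parametrization is the arclength parametrization composed with a continuous nondecreasing surjection $\chi$, and $\chi$ is the uniform limit of the homeomorphisms $\chi+\varepsilon\arctan$. This gives the first equality. For the second, parametrize the graph of $h$ by $s+h(s)$.

The triangle inequality for $d$ follows from (14). If $d(U,\hat U)=0$, then $u,J,\Phi_i$ agree, and (2) shows that $r_i,\mu_i$ agree. So $d$ is a metric. Filling jumps simultaneously also shows that $M(\Phi,\hat\Phi)\le\|\Phi-\hat\Phi\|_\infty$.

For the third estimate, fix a locally Lipschitz nondecreasing surjection $y:\mathbb R\to\mathbb R$. Put
$$[f]=\sup_I\Big|\int_If\Big|,\qquad \langle f\rangle=\sup_I\int_I|f|,$$
where $I$ ranges over intervals with $|y(I)|\le1$.

**Lemma 6.** Let $F,\hat F$ be bounded and locally Lipschitz.

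(a) $[F']\le2\|F\|_\infty$, and
$$[Ff-\hat F\hat f]\le\big(\|F\|_\infty+\langle F'\rangle\big)[f-\hat f]+\|F-\hat F\|_\infty\langle\hat f\rangle .$$

(b) If $\int_I|q|\le C|y(I)|^{1/2}$ for all intervals $I$, then $\|F\|_\infty\le C\,[F'+(y'-q)F]$.

*Proof.* Part (a) is integration by parts. For (b), let $G(s')=\exp(-\int_{s'}^s(y'-q))$. Then
$$F(s)=\int_{-\infty}^sG\,\big(F'+(y'-q)F\big).$$
Cut $(-\infty,s]$ into intervals on which $y$ increases by $1$. On the $n$-th interval, the supremum and the variation of $G$ are at most $Ce^{-n/2}$. Integrate by parts on each interval and sum. ∎

## 4. The Lipschitz estimate

The next proposition says that, for nearby states, $d$ is equivalent to the uniform distance between their sheets modulo relabeling.

**Proposition 7.** Let $Z,\hat Z$ be sheets with states $U,\hat U$ at time $0$, and let $0<\varepsilon\le1$.

(a) If $d(U,\hat U)<\varepsilon$, the two sheets can be relabeled so that $|Z-\hat Z|\le C_T\varepsilon$ on $\{|t|\le T\}$.

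(b) If $|Z-\hat Z|\le\varepsilon$ on $\{|t|\le1\}$, then $d(U,\hat U)\le C\varepsilon$.

*Proof.* In case (a), first use (14) to relabel the sheets separately so that $\|\zeta_i-\hat\zeta_i\|_\infty<\varepsilon$ for $i=1,2$. In both cases, then apply one common relabeling that makes the diagonal a slice of $Z$ at time $0$. This preserves the assumed bounds.

Now $y_1=y_2=:y$, and we use this $y$ in Lemma 6. Unless stated otherwise, functions on the sheets are restricted to the diagonal, and a prime means $d/ds$. In both cases, (8) applied to $\hat Z$ gives
$$|\hat t|+|\hat x-y|+|\hat y_1-y|+|\hat y_2-y|\le C\varepsilon .\tag{15}$$
So Lemma 2(a) applies to both sheets on every square $I^2$ with $|y(I)|$ bounded. In particular, $\langle\cdot\rangle\le C$ for $Z_X,Z_Y,\hat Z_X,\hat Z_Y$. This supplies the bounds needed in each use of Lemma 6(a).

**Step 1: four consequences of (15).**

First, by (10),
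$$|\hat u-\hat u^0(y)|+|\hat J-\hat J^0(y)|\le C\varepsilon+C\hat\mu([y-C\varepsilon,y+C\varepsilon]).$$
Also $u=u^0(y)$, and $J=J^0(y)$ for $y'ds$-almost every $s$. Integration against $y'ds$ gives
$$\big|\langle(u-\hat u)y'\rangle-\|u^0-\hat u^0\|_{\rm ul}\big|+\big|\langle(J-\hat J)y'\rangle-\|J^0-\hat J^0\|_{\rm ul}\big|\le C\varepsilon .\tag{16}$$

Second, $\omega_i=\omega_i^0$ on the diagonal, and
$$\langle\hat\omega_i-\hat\omega_i^0\rangle\le C\varepsilon .\tag{17}$$
To prove this for $i=1$, take $I$ with $|y(I)|\le1$. For $s\in I$, integrate $\partial_Y\hat\omega_1$ vertically from $(s,s)$ to $\{\hat t=0\}$. These segments lie in $\{|\hat t|\le C\varepsilon\}$. By (8), they also lie in a rectangle where $\hat x$ oscillates by at most $C$. Now apply Lemma 5 and (9). For $i=2$, integrate horizontally.

Third, by (13) the difference $F=\varphi_i-\hat\varphi_i$ satisfies
$$F'+y'F=\omega_i^0-\hat\omega_i^0+\hat\varphi_i\,(\hat y_i-y)'.$$
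We have $\|\hat\varphi_i\|_\infty+\langle\hat\varphi_i'\rangle\le C$, so the last term has $[\cdot]\le C\varepsilon$. Lemma 6 and (17) give
$$\|\varphi_i-\hat\varphi_i\|_\infty\le C\big([\omega_i-\hat\omega_i]+\varepsilon\big),\qquad [\omega_i-\hat\omega_i]\le C\big(\|\varphi_i-\hat\varphi_i\|_\infty+\varepsilon\big).\tag{18}$$

Fourth, Lemma 2(c) and the bound $\|Pf\|_\infty\le C\|f\|_{\rm ul}$ give
$$|g_i-\hat g_i|\le C\big(\varepsilon+|u-\hat u|+\|u^0-\hat u^0\|_{\rm ul}\big).\tag{19}$$

**Step 2: proof of (a).**

By (18), $[\omega_i-\hat\omega_i]\le C\varepsilon$. The first components give
$$[u_X-\hat u_X]+[u_Y-\hat u_Y]\le C\varepsilon .$$
With (16), this yields $[(u-\hat u)'+y'(u-\hat u)]\le C\varepsilon$. Hence $|u-\hat u|\le C\varepsilon$ by Lemma 6(b), and $|g_i-\hat g_i|\le C\varepsilon$ by (19).

Next put $F=J-\hat J$. Divide the second components of $\omega_1,\hat\omega_1$ by $g_1,\hat g_1$. Lemma 6(a) gives
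$$\big[(J_X-k_2Ju_X)-(\hat J_X-\hat k_2\hat J\hat u_X)\big]\le C\varepsilon,\qquad [k_2\hat Ju_X-\hat k_2\hat J\hat u_X]\le C\varepsilon .$$
Therefore $[F_X-k_2u_XF]\le C\varepsilon$. Symmetrically, $[F_Y-k_1u_YF]\le C\varepsilon$. Adding these and using (16), we get
$$[F'+(y'-q)F]\le C\varepsilon,\qquad q=k_2u_X+k_1u_Y .$$
By (6) and Cauchy–Schwarz, $\int_I|q|\le C|y(I)|^{1/2}$. So Lemma 6(b) gives $|F|\le C\varepsilon$, and then $[F_X]\le C\varepsilon$.

Finally, both sheets satisfy $t_X=(x'-\lambda_1t')/\Delta$ and $x_X=\lambda_2t_X$. By (15) and Lemma 6(a), $[t_X-\hat t_X]+[x_X-\hat x_X]\le C\varepsilon$.

We have shown that $\|Z-\hat Z\|_\infty+[Z_X-\hat Z_X]\le C\varepsilon$ on the diagonal. By (8), every point with $|t|\le T$ lies in a square $I^2$ with $|y(I)|\le CT$. Lemmas 2(a) and 4 give (a).

**Step 3: proof of (b).**

By (8), an interval with $|y(I)|\le1$ splits into at most $C$ intervals whose squares lie in $\{|t|\le1\}$. The lower bound in Lemma 4 gives $[Z_X-\hat Z_X]\le C\varepsilon$. Since $Z'=Z_X+Z_Y$, also $[Z_Y-\hat Z_Y]\le C\varepsilon$.

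By (16), the first two terms of (3) are at most $C\varepsilon$. Then (19) and Lemma 6(a) give $[\omega_i-\hat\omega_i]\le C\varepsilon$. By (15) and (18), $\|\zeta_i-\hat\zeta_i\|_\infty\le C\varepsilon$. This bounds the last two terms of (3). ∎

**Proof of Theorem 1(a).** Write $Z[\tau]$ for the state of $Z$ at time $\tau$. Proposition 7(b), applied to time translates of one sheet, gives
$$d(Z[t],Z[s])\le C|t-s|.\tag{20}$$

Let $|\tau|\le1$ and let $d(Z[0],\hat Z[0])$ be small. Apply Proposition 7(a) with $T=2$, translate both sheets in time by $\tau$, and apply Proposition 7(b). This gives
$$d(Z[\tau],\hat Z[\tau])\le C\,d(Z[0],\hat Z[0]).$$
If the initial distance is not small, the same inequality follows from (20). Iteration gives the factor $Ce^{C|t|}$.

In particular, $Z[t]$ depends only on $Z[0]$. By Lemma 3, the formula $S_tZ[0]=Z[t]$ defines $S_t$ on all of $\mathcal D$. It is a group because time translates of sheets are sheets. The remaining claims were proved in Section 2. ∎

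## 5. Topology and standard norms

**Lemma 8.** For two states, with $d=d(U,\hat U)$ and $\rho$ as in Theorem 2,
$$d\le C\rho,\qquad \sup_{|I|=1}\|u-\hat u\|_{L^2(I)}\le Cd,\qquad \|u-\hat u\|_\infty\le C(d+\sqrt d).$$

*Proof.* Take $y(s)=s$. The integration by parts in Lemma 6(a) also works for $F$ of locally bounded variation. It works for measures $f$ when $F$ is in addition continuous. It gives first $[r_i-\hat r_i]\le C\rho$, and then the same bound for the difference of the measures in (2). Since $\|P\nu\|_\infty\le C[\nu]$, we get $\|\Phi_i-\hat\Phi_i\|_\infty\le C\rho$. Hence $d\le C\rho$.

For the other two bounds, write $u=Pu+Pr_1+Pr_2$. We have $|Pu-P\hat u|\le Cd$. For $\varepsilon>d$, the definition of $M$ gives
$$|Pr_i(x)-P\hat r_i(x)|\le\varepsilon+\int_{x-\varepsilon}^{x+\varepsilon}|(P\hat r_i)'| .$$
Since $\|(P\hat r_i)'\|_{L^2}\le C$, the last term is at most $C\varepsilon$ in $L^2$ and at most $C\sqrt\varepsilon$ in $L^\infty$. ∎

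**Proof of Theorem 1(b).**

*Condition (4) implies convergence in $d$.* Under (4), the energies are bounded and the measures are tight. Also $r_{i,n}\rightharpoonup r_i$ in $L^2$, $g_{i,n}\to g_i$ uniformly, and $J_n\to J$ almost everywhere and in $\|\cdot\|_{\rm ul}$.

Fix $i$, and let $H_n$ be the distribution function of $g_{i,n}\mu_{i,n}$. Then $\Phi_{i,n}=(0,H_n)+\Psi_n$, where
$$\Psi_n=\big(Pr_{i,n},\ -PH_n-P(g_{i,n}k_{3-i}(x,u_n)J_nr_{i,n})\big).$$
The $\Psi_n$ are uniformly equicontinuous and converge pointwise to the corresponding $\Psi$. Tightness controls their tails, so the convergence is uniform.

Parametrize the completed graph of $H_n$ by the sum of its two coordinates. These parametrizations are uniformly Lipschitz. They converge pointwise by narrow convergence, and hence uniformly by tightness. Adding $\Psi_n$ shows that $M(\Phi_{i,n},\Phi_i)\to0$.

*Completeness and the converse.* Let $U_n$ be Cauchy, and put $d_{nm}=d(U_n,U_m)$. By monotonicity,
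$$J_m(x-1)-d_{nm}\le J_n(x)\le J_m(x+1)+d_{nm}.$$
So the energies are bounded and the measures are tight. By Lemma 8, $u_n$ converges uniformly. A subsequence therefore converges in the sense of (4). The limit satisfies $\mu_i\ge e_i\,dx$ by weak lower semicontinuity, so it is a state. By the previous step it is the $d$-limit of the sequence. Applying this argument to every subsequence shows that $d$-convergence implies (4).

*Density.* Given $U$, take a grid of mesh $h$. On each half-open cell $I$, add to $r_i$ a function of mean zero so that the result $r_i^h$ satisfies
$$\int_I(\kappa|\lambda_i|)(x,u)\,(r_i^h)^2\,dx=\mu_i(I).$$
This is possible by the intermediate value theorem, since $\mu_i\ge e_i\,dx$.

Let $u^h$ be the primitive of $r_1^h+r_2^h$ that equals $u$ at the grid points. Then $\|u^h-u\|_\infty\le C\sqrt h$ and $r_i^h\rightharpoonup r_i$. The states determined by $u^h,r_i^h$ and $\mu_i^h=e_i^h\,dx$ converge to $U$ in the sense of (4).

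Finally, the functions $\operatorname{sgn}(u^h)(|u^h|-\varepsilon)_+$ have compact support. As $\varepsilon\to0$ they converge uniformly to $u^h$, and their derivatives converge in $L^2$. So $H^1\times L^2$ is dense. ∎

**Proof of Theorem 2.**

(a) Combine Theorem 1(a) and Lemma 8.

(b) For data in $H^1\times L^2$ we have $\|e_i-\hat e_i\|_{L^1}\le C\eta$, and so $\rho\le C\eta$. If $\eta\ge1$, the $L^2$ bound follows from Lemma 2(c).

Suppose $\eta\le1$. Let $\chi_n$ be integer translates of a smooth cutoff, with $\chi_n=1$ near the initial interval that determines $[-T,T]\times[n,n+1]$. The data
$$(u,v)+\chi_n\,(\hat u-u,\hat v-v)$$
have energy at most $C_T$, and their solution equals $\hat u$ on that rectangle. By (a),
$$\|u(t)-\hat u(t)\|_{L^2(n,n+1)}\le C_T\,\|\chi_n(\hat u-u,\hat v-v)|_{t=0}\|_{H^1\times L^2}.$$
Square and sum over $n$. The $L^\infty$ bound follows from $\|f\|_\infty^2\le\|f\|_{L^2}\|f_x\|_{L^2}$.

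(c) Choose $u_*$ with $m_1(u_*)\ne0$. Let $\sigma$ be the sign of $m_1(u_*)$, and let $k\ge2$ be even. Solve (5) near the origin, by Picard iteration, with the smooth Goursat data
$$Z(0,Y)=(-Y,\,-\lambda_1(u_*)Y,\,u_*,\,0),$$
$$u_X=\sigma X^k,\qquad J_X=1,\qquad t_X=\alpha^2|\lambda_1|X^{2k},\qquad x_X=\lambda_2t_X\qquad\text{on }Y=0 .$$
By Lemma 1, $D_1=D_2=0$. Near the origin we have $t_Y<0$ and $J_X>0$. Also $\sigma u_{XY}>0$ there, because $u_{XY}(0,0)=m_1/(2\kappa)$. Hence $\sigma u_X>0$, and so $t_X>0$, at all nearby points with $Y\ge0$ other than the origin.

For small $\tau>0$, the set $\{t=-\tau\}$ contains an arc in the quadrant $X\le0\le Y$ joining the two axes. On this arc $t_X>0>t_Y$, so it carries smooth Cauchy data for (1). Extend them to $C_c^\infty$ data.

By local uniqueness, the resulting conservative solution agrees with our local solution on the rectangle spanned by the arc. The origin is a corner of this rectangle. Along $Y=0$,
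$$|u-u_*|\asymp|X|^{k+1},\qquad |t|+|x|\asymp|X|^{2k+1}.$$
So $u$ is not Hölder at the origin with any exponent $\nu>(k+1)/(2k+1)$.

The solution is smooth and compactly supported for a short time. Therefore its space-time translate by a small vector $h$ has the same energy and has data within $O(|h|)$ in $H^1\times L^2$. An estimate $\|u(t)-\hat u(t)\|_\infty\le C\eta^\nu$ would thus make $u$ Hölder with exponent $\nu$. For any $\nu>1/2$, a large $k$ gives a contradiction. ∎

## 6. The Finsler norm without genericity

**Proof of Theorem 3.** By (12), the family is a smooth family of sheets with $D_1=D_2=0$. A dot denotes the derivative in the parameter. Put $F=(\dot t,\dot x,\dot u)$.

*Step 1: an equivalent norm.* The norm in [CCS, §6.1] is the integral of a measure $d\mathfrak n$ along a slice. Up to weights bounded above and below, its $dX$ part is the sum of the absolute values of
$$(\dot x-\lambda_1\dot t)ph,\qquad(\dot x-\lambda_1\dot t)p,\qquad \dot u\,p,$$
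and of four more terms. Up to errors $O(p|\dot t|)$, those four terms are
$$p\dot\ell-p\ell\dot h/h,\qquad h\dot p+p\dot h,\qquad \ell\dot p+p\ell\dot h/h,\qquad (1-h)\dot p-p\dot h .\tag{21}$$
The $dY$ part is symmetric.

From $\ell^2=h(1-h)$ we get $\ell\dot h/h=2(1-h)\dot\ell+2\ell\dot h$. The second and fourth terms in (21) add up to $\dot p$. The first and third add up to $p\dot\ell+\ell\dot p$. So the sum of their absolute values is comparable to $|\dot p|+p|\dot h|+p|\dot\ell|$. By (12), this is comparable to $|\dot Z_X|$, up to errors $O(|F||Z_X|)$.

Put $d\mathfrak a=|Z_X|dX+|Z_Y|dY$ and $d\mathfrak b=|\dot Z_X|dX+|\dot Z_Y|dY$. On a slice $dx=ph\,dX$, and symmetrically in $Y$. We conclude that
$$d\mathfrak n\le C(d\mathfrak b+|F|\,d\mathfrak a),\qquad d\mathfrak b\le C(d\mathfrak n+|F|\,d\mathfrak a),\qquad |F|\,dx\le C\,d\mathfrak n .$$

Cut the slice at time $\tau$ into arcs $\Gamma_n$ on which $x$ runs from $n$ to $n+1$, and set
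$$N_n(\tau)=\sup_{\Gamma_n}|F|+\mathfrak b(\Gamma_n).$$
We have $\mathfrak a(\Gamma_n)\le C$, $\min_{\Gamma_n}|F|\le C\mathfrak n(\Gamma_n)$, and $|dF|\le d\mathfrak b$. Gronwall's inequality along $\Gamma_n$ gives $N_n\asymp\mathfrak n(\Gamma_n)$. Hence
$$\|\dot Z\|_\tau\asymp\sum_nN_n(\tau).\tag{22}$$

*Step 2: growth.* Fix the parameter, and make the slice at time $0$ the diagonal. For $|\tau|\le1$, the arc $\Gamma_n$ lies in a square $I^2$ on whose diagonal $|x-n|\le C$. Take any
$$N>\sup_{s\in I}|F(s,s)|+\int_I\big(|\dot Z_X|+|\dot Z_Y|\big)(s,s)\,ds .$$
Let $a$ be a common majorant of $|Z_X|$ and $|Z_Y|$ from (9), and put
$$b(s)=a(s)+|I|^{-1}+N^{-1}\big(|\dot Z_X|+|\dot Z_Y|\big)(s,s),\qquad W=\exp\Big(\Lambda\Big|\int_Y^Xb\Big|\Big).$$
Then $\int_Ib\le C$. Let $H$ be the least constant such that, on $I^2$,
$$|F|\le HW,\qquad |\dot Z_X|\le HWb(X),\qquad |\dot Z_Y|\le HWb(Y).$$
Linearizing (5) gives
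$$|\dot Z_{XY}|\le C\big(|F||Z_X||Z_Y|+|\dot Z_X||Z_Y|+|Z_X||\dot Z_Y|\big)\le CHW\,b(X)b(Y).$$
Integration from the diagonal yields $H\le N+CH/\Lambda$. So $H\le2N$ for $\Lambda$ large, and therefore
$$N_n(\tau)\le C\sum_{|n'-n|\le C}N_{n'}(0).$$
Sum over $n$, use (22), and iterate in time. ∎
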